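# Rigidity of the C\*-algebras of irreversible dynamical systems

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We solve the isomorphism problem for the Arzumanian–Vershik C\*-algebras of aperiodic measure preserving transformations, with no assumption on the index. Up to an inner automorphism and a change of phase, every isomorphism between two such algebras is induced by a map of the underlying spaces. The algebra classifies the transformation up to an explicit uniform kind of trajectory equivalence. When the conditional measures on the fibers have no atoms, the index is infinite and $L^\infty$ is not a Cartan subalgebra. In that case nothing is lost: two such ergodic transformations are conjugate if and only if their C\*-algebras are isomorphic, and if and only if these are Morita equivalent.

## 1. Introduction

An operator algebra is attached to a dynamical system in the hope that it will remember the system. As a rule it remembers little. All ergodic automorphisms of a nonatomic probability space have the same von Neumann crossed product, and the C\*-crossed product of a Cantor minimal system sees only its strong orbit equivalence class [13]. Complete conjugacy invariants have been obtained by giving up the involution, as in [3] and [14], or by retaining extra data, such as a commutative subalgebra and a family of circle actions [2].

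Arzumanian and Vershik [4] associated to a measure preserving transformation $T$ of $(X,\mu)$, invertible or not, the C\*-algebra $AV(T)$ generated by $L^\infty(X,\mu)$ and the isometry $\xi\mapsto\xi\circ T$. Exel and Vershik [12] related it to Exel's crossed product by an endomorphism and raised the issue of how it depends on the dynamics and on the measure. Their finer results require finite index, and they singled out infinite index as the case in which their methods fail. Crossed products of infinite index have since been studied through their ideals and representations (see [5], [17]), but we know of no result saying when two algebras $AV(T)$ are isomorphic.

We answer this question for all aperiodic $T$. We first prove (Theorem 7.4) that any isomorphism $AV(T')\to AV(T)$ can be corrected by an inner automorphism so as to carry $L^\infty(X')$ onto $L^\infty(X)$. It then comes from a point transformation (Theorem 8.1). This leads to a necessary and sufficient condition for isomorphism in terms of the conditional measures on the fibers (Theorem 8.4).

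The conclusion is strongest at the opposite extreme from finite index, when these conditional measures have no atoms. Examples are the one-sided Bernoulli shift over $[0,1]$, the shifts of stationary Markov chains with transition densities, and the product of any transformation with one of these. Here no partial isometry outside $L^\infty(X)$ normalizes $L^\infty(X)$, so the theory of Cartan subalgebras does not apply. The K-theory of $AV(T)$ does not depend on $T$, and for ergodic $T$ its weak closure consists of all bounded operators. Nevertheless we show (Theorem 9.2) that for ergodic transformations of this kind

$$AV(T)\text{ is Morita equivalent to }AV(T')\iff AV(T)\cong AV(T')\iff T\text{ is conjugate to }T'.$$

We also compute the outer automorphism group (Corollary 9.3), and we obtain a self-adjoint complete conjugacy invariant for ergodic automorphisms (Corollary 9.4).

The closest earlier work concerns uniform Roe algebras, where $\ell^\infty$ takes the place of $L^\infty$. After work of Špakula and Willett [21], Braga and Farah [8], and White and Willett [22], these were shown in [6] to determine the underlying metric space up to coarse equivalence. Bijective versions are due to Krutoy [16] and Zhang [23]. We borrow two ideas from that subject. Theorem 4.2 is modelled on the equi-approximability lemma [8: 4.9], and K-theory is used to pass from a many-to-one correspondence to a bijection, as in [16]. The Roe algebra arguments rest on the strong continuity of isomorphisms and on the finiteness of balls, and neither is available to us. Phillips' lemma replaces the first. The second is replaced by an argument which finds eigenvectors for $L^\infty$ in representations that may have mostly continuous spectrum (Proposition 6.1).

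## 2. The algebras

Let $T$ be a measure preserving transformation of a standard probability space $(X,\mu)$. For $n\ge0$ let $\{\mu_n^x\}_{x\in X}$ be the disintegration of $\mu$ along the fibers of $T^n$ [20]. Thus $\mu_n^x$ is a probability measure on $T^{-n}(x)$, and $\mu_0^x=\delta_x$. On $D=L^\infty(X,\mu)$ define

$$\alpha(f)=f\circ T,\qquad \mathcal L(f)(x)=\int f\,d\mu_1^x .$$

Then $\mathcal L^n$ is integration against $\mu_n^x$. Let $D$ act on $L^2(X,\mu)$ by multiplication and put $S\xi=\xi\circ T$. The adjoint $S^*$ is given by the same formula as $\mathcal L$, and

$$Sf=\alpha(f)S,\qquad S^*fS=\mathcal L(f),\qquad f\in D.\tag{2.1}$$

The *Arzumanian–Vershik algebra* $AV(T)$ is the C\*-algebra generated by $D$ and $S$. By [12: Sections 5 and 6] it is a quotient of Exel's crossed product $D\rtimes_{\alpha,\mathcal L}\mathbb N$.

A *monomial* is an element $fS^iS^{*j}g$ with $f,g$ in the unit ball of $D$. Its *length* is $\max(i,j)$. By (2.1), a product of monomials of length at most $n$ is a monomial of length at most $2n$. We put

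$$C_n=\Big\{\sum_k t_kz_k:\ \sum_k|t_k|\le n,\ \ z_k\text{ monomials of length at most }n\Big\},\tag{2.2}$$

the sums being finite. The union of the $C_n$ is dense in $AV(T)$.

**2.3. Definition.** Put $\rho_n(x)=\mu_n^{T^nx}(\{x\})$ and $\rho=\rho_1$. We say that $T$

(i) is *aperiodic* if $\{x:T^nx=x\}$ is null for every $n\ge1$;

(ii) has *finite index* if $\rho$ is essentially bounded away from zero;

(iii) has *continuous fibers* if $\rho=0$ almost everywhere.

An ergodic transformation of a nonatomic space is aperiodic. So is any transformation with continuous fibers, since every set on which it is one-to-one is null.

## 3. Preliminaries

The following notation is kept throughout.

**3.1. Standing Hypotheses.**

(i) $T$ is an aperiodic measure preserving transformation of a standard probability space $(X,\mu)$, and $A=AV(T)$.

(ii) $\Omega$ is the spectrum of $D$. The continuous self-map of $\Omega$ dual to $\alpha$ is also denoted by $T$.

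(iii) Primed letters refer to a second system of the same kind.

We neglect null sets, and we use one letter for a measurable set, the corresponding projection of $D$, and the corresponding clopen subset of $\Omega$. Partitions are finite. By a *normalizer* we mean a partial isometry $w\in A$ with $wDw^*\subseteq D$ and $w^*Dw\subseteq D$.

**3.2. Lemma.** *Given $j\ge1$ and $\delta>0$, there is a partition of $X$ each of whose members $p$ is either*

(i) *heavy: $\rho_j\ge\delta$ on $p$, and $T^j$ is one-to-one on $p$; or*

(ii) *light: $\rho_j<\delta$ on $p$, and $\|pS^j\|^2\le2\delta$.*

*If $p$ is heavy then $pS^jS^{*j}p=\rho_jp$, and $w=\rho_j^{-1/2}pS^j$ is a normalizer with $ww^*=p$ and $wf=\alpha^j(f)w$ for $f\in D$.*

*Proof.* We may assume that $X\subseteq[0,1]$. A fiber of $T^j$ has at most $1/\delta$ points with $\rho_j\ge\delta$. Sorting them by their rank within the fiber gives the heavy sets.

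For any other $x$, let $t(x)$ be the $\mu_j^{T^jx}$-measure of $\{y\le x:\rho_j(y)<\delta\}$, and sort by the integer part of $t(x)/\delta$. The jumps of this distribution function are smaller than $\delta$, so each resulting set $p$ has $\|pS^j\|^2=\|\mathcal L^j(p)\|\le2\delta$.

If $p$ is heavy then $\mathcal L^j(p\xi)(T^jx)=\rho_j(x)\xi(x)$ for $x\in p$, which says that $pS^jS^{*j}p=\rho_jp$. The rest follows from (2.1). □

View $\rho$ as a continuous function on $\Omega$ and put

$$\Delta=\{\omega\in\Omega:\rho(\omega)>0\}.$$

Take $j=1$ in 3.2. Each point of $\Delta$ lies in a heavy set $p$, which $T$ maps homeomorphically onto the clopen set $w^*w$. So $T$ is a local homeomorphism on $\Delta$. Each point outside $\Delta$ has clopen neighborhoods $p$ with $\|pS\|$ arbitrarily small.

The next lemma is a standard marker construction. We include its proof because $T$ need not be invertible.

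**3.3. Lemma.** *For every $N\ge1$ there is a set $M$, called an $N$-marker, such that the sets $T^{-s}M$ with $0\le s<N$ are disjoint, and those with $0\le s<2N$ cover $X$.*

*Proof.* Again let $X\subseteq[0,1]$. Enumerate the sets $I\setminus\bigcup_{0<j<2N}T^{-j}I$, for $I$ a rational interval, as $M_1,M_2,\dots$. They cover $X$ by aperiodicity. Let $i(x)$ be the least index such that the forward orbit of $x$ visits $M_{i(x)}$ infinitely often. It exists by Poincaré recurrence, and $i\circ T=i$. Hence almost every forward orbit visits $M^\circ=\{x:x\in M_{i(x)}\}$, and two visits are at least $2N$ steps apart.

Let $t(x)\ge0$ be the time of first entry into $M^\circ$, and let $Y$ be the set where $N$ divides $t$. Put

$$M=Y\setminus\bigcup_{0<j<N}T^{-j}Y.$$

Disjointness is clear. Every point enters $Y$ in fewer than $N$ steps, and every $y\in Y$ with $t(y)>0$ belongs to $M$. If $y\in Y\setminus M$, then $t(y)=0$ and $T^jy\in Y$ for some $0<j<N$. Since $t(T^jy)>0$, we get $T^jy\in M$. □

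Let $N>n$, let $m_s$ be the set of points first entering an $N$-marker at time $s$, and put $q_s=\alpha^n(m_s)$. For $i,j\le n$ we have $q_sS^iS^{*j}q_s=S^i\alpha^{n-i}(m_s)\alpha^{n-j}(m_s)S^{*j}$. So the partition $\{q_s\}$ satisfies

$$\sum_sq_sS^iS^{*j}q_s=\delta_{ij}S^iS^{*j},\qquad i,j\le n.\tag{3.4}$$

Only (2.1) was used, so this also holds in the crossed product. It settles, for aperiodic $T$, a point left open after [12: 6.1].

**3.5. Proposition.** *The quotient map $\pi:D\rtimes_{\alpha,\mathcal L}\mathbb N\to AV(T)$ is an isomorphism.*

*Proof.* Let $\mathcal E$ be the faithful conditional expectation onto the fixed points of the gauge action. It keeps the monomials with $i=j$ and kills the others. By [12: 4.1], a homomorphism which is faithful on $D$ is faithful on the range of $\mathcal E$. So (3.4) gives

$$\|\mathcal E(z)\|=\|\pi(\mathcal E(z))\|\le\|\pi(z)\|$$

for linear combinations $z$ of monomials, and hence for all $z$. If $\pi(z)=0$ then $\mathcal E(z^*z)=0$, so $z=0$. □

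## 4. Tame sets

**4.1. Definition.** A *filtration* of a C\*-algebra is an increasing sequence of bounded absolutely convex sets $C_n$ with dense union, such that for each $n$ both $C_n+C_n$ and $C_nC_n$ lie in some $C_m$. A set $F$ is *tame* if

$$\lim_{n\to\infty}\ \sup_{z\in F}\operatorname{dist}(z,C_n)=0 .$$

Finite sets are tame. So are scalar multiples, sums, products and absolutely convex hulls of tame sets. The algebra $A$ always carries the filtration (2.2), and $M_k(A)$ is filtered entrywise.

No normality is assumed in the next result.

**4.2. Theorem.** *Let $\psi$ be a $*$-homomorphism from a commutative von Neumann algebra $E$ into a filtered C\*-algebra. Then the image of the unit ball of $E$ is tame.*

*Proof.* Put $d_n(f)=\operatorname{dist}(\psi(f),C_n)$. For a projection $p\in E$ let

$$r(p)=\inf_n\ \sup\{d_n(f):f\in pE,\ \|f\|\le1\}.$$

Suppose, for a contradiction, that $r=r(1)>0$.

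We claim that $r(p+q)=\max(r(p),r(q))$ for orthogonal $p$ and $q$. Let $t$ exceed the maximum. There is $n$ such that, for every contraction $f\in(p+q)E$, the elements $\psi(fp)$ and $\psi(fq)$ are within $t$ of some $z_1,z_2\in C_n$. By orthogonality, $\psi(f)$ is within $t$ of $\psi(p)z_1\psi(p)+\psi(q)z_2\psi(q)$. These elements form a tame set, so $r(p+q)\le t$. The reverse inequality is obvious.

Hence the projections with $r(p)<r$ form a proper Boolean ideal. So there is a character $\omega$ of $E$ such that $r(p)=r$ whenever $\omega(p)=1$.

Fix such a $p$ and an integer $n$. Choose $m$ so that all elements of $C_n+\{t\psi(p):|t|\le1\}$ are within $r/8$ of $C_m$. Then choose a contraction $g\in pE$ with $d_m(g)>7r/8$. The element $h=g-\omega(g)p$ has $d_n(h)>3r/4$ and $\omega(h)=0$. Take $p_1\le p$ with $\omega(p_1)=1$ and $\|hp_1\|<r/4$. Then $f=h(p-p_1)$ has $d_n(f)>r/2$, and we may repeat the construction inside $p_1$.

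In this way we get disjointly supported $f_1,f_2,\dots\in E$ with $\|f_n\|\le2$ and $\operatorname{dist}(\psi(f_n),nC_n)>r/2$. The Hahn–Banach theorem gives functionals $\varphi_n$ of norm one with

$$|\varphi_n(\psi(f_n))|\ge r/2+n\sup_{z\in C_n}|\varphi_n(z)|.$$

The supremum is therefore at most $2/n$, so $\varphi_n\to0$ pointwise on the whole algebra.

Since $E$ is a von Neumann algebra, $\nu_n(t)=\varphi_n\big(\psi(\sum_kt_kf_k)\big)$ defines a sequence of bounded functionals on $\ell^\infty$, and this sequence is weak\* null. Phillips' lemma [19] says that any such sequence satisfies $\sum_k|\nu_n(\delta_k)|\to0$, where $\delta_k$ are the standard unit vectors. But $|\nu_n(\delta_n)|\ge r/2$. □

The following setting lets us treat isomorphisms and Morita equivalences together. It is in force until the end of Section 6.

**4.3. Hypotheses.** $B$ is a unital C\*-algebra with full projections $e$ and $e'$ such that $eBe=A$ and $e'Be'=A'$.

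For an isomorphism, take $B=A$ and $e=e'=1$. For a Morita equivalence, take the linking algebra. The hypotheses are symmetric in the two systems.

**4.4. Corollary.** *For $b\in eBe'$, the set $\{bfb^*:f\in D',\ \|f\|\le1\}$ is tame in $A$.*

*Proof.* By fullness there are $c_1,\dots,c_k\in eBe'$ with $\sum_lc_l^*c_l=e'$. Then $f\mapsto(c_lfc_m^*)_{l,m}$ is a $*$-homomorphism $D'\to M_k(A)$. Apply 4.2 and use

$$bfb^*=\sum_{l,m}(bc_l^*)(c_lfc_m^*)(c_mb^*).\qquad\square$$

## 5. Local intertwiners

We first show that a tame set can be paved, in the sense of [1], by a single partition.

**5.1. Proposition.** *Let $F\subseteq A$ be tame and let $\varepsilon>0$. There is a partition $P$ of $X$ such that $pzp$ is within $\varepsilon$ of $pD$ for all $z\in F$ and $p\in P$.*

*Proof.* We may assume that $F=C_n$. The conclusion survives refinement of $P$, and $p$ commutes with the coefficients of a monomial. So it suffices to treat each $S^iS^{*j}$ with $i,j\le n$ separately, with $\varepsilon/n$ in place of $\varepsilon$. For $i\ne j$ use (3.4). For $i=j\ge1$ use 3.2: the element $pS^jS^{*j}p$ lies in $D$ if $p$ is heavy, and has norm at most $2\delta$ if $p$ is light. □

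In a representation of $A$, an *eigenvector at* $\omega\in\Omega$ is a nonzero vector $\xi$ with $f\xi=f(\omega)\xi$ for all $f\in D$. We usually omit the representation from the notation.

**5.2. Corollary.**

(i) *Each $\omega\in\Omega$ extends to a unique state of $A$, and this state is pure.*

(ii) *If an irreducible representation has an eigenvector $\xi$ at $\omega$, then the projections $p\ni\omega$ decrease strongly to the projection onto $\mathbb C\xi$.*

(iii) *$D$ is maximal abelian in $A$.*

*Proof.* Any extension of $\omega$ takes the same value at $z$ and at $pzp$ when $p\ni\omega$, so (i) follows from 5.1. Two unit eigenvectors at $\omega$ therefore define the same state. In an irreducible representation they are proportional, which gives (ii). If $z$ commutes with $D$ then $z=\sum_{p\in P}pzp$, so (iii) also follows from 5.1. □

**5.3. Definition.** A *local intertwiner* is a partial isometry $v\in eBe'$ with $v^*v\in D'$, $vv^*\in D$ and $vD'v^*=vv^*D$.

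The averaging in the next proof is the familiar device for conjugating close algebras (see [10]). Tameness makes it converge in norm.

**5.4. Proposition.** *Suppose that an irreducible representation of $B$ has an eigenvector for $D'$ at $\omega'$, and also an eigenvector for $D$. Then there is a local intertwiner $v$ with $\omega'\in v^*v$.*

*Proof.* Let $\xi'$ and $\xi$ be unit eigenvectors at $\omega'$ and at some $\omega\in\Omega$. Kadison's transitivity theorem gives a contraction $b\in eBe'$ with $b\xi'=\xi$, and hence $b^*\xi=\xi'$. Let $\varepsilon>0$ be small. The constants implicit in $O(\varepsilon)$ below are absolute.

By 4.4 and 5.1, applied to both systems, there are projections $p\ni\omega$ and $p'\ni\omega'$ such that $z=pbp'$ satisfies

$$\operatorname{dist}(zfz^*,D)<\varepsilon,\qquad\operatorname{dist}(z^*gz,D')<\varepsilon$$

for all contractions $f\in D'$ and $g\in D$. This persists if $p'$ is made smaller. Choose $h\in D'$ within $\varepsilon$ of $z^*z$. Since $z^*z\xi'=\xi'$, we have $|h(\omega')-1|<\varepsilon$. After shrinking $p'$ we may thus assume that $\|z^*z-p'\|\le3\varepsilon$.

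The polar part of $z$ is then a partial isometry with initial projection $p'$. Its range projection is within $O(\varepsilon)$ of $D$, hence of a projection $q\in D$. Multiplying on the left by a unitary of $A$ close to $e$, we obtain $v_1$ with

$$v_1^*v_1=p',\qquad v_1v_1^*=q,\qquad\|v_1-z\|=O(\varepsilon).$$

Consider the commutative subalgebras $p'D'$ and $v_1^*Dv_1$ of $p'A'p'$. Every projection in either of them is within $O(\varepsilon)$ of the other algebra, hence of one of its projections. Take $\varepsilon$ so small that these distances are less than $1/10$. Distinct commuting projections are at distance $1$, so passing to the nearby projection is a bijection which preserves products and complements. It extends to an isomorphism $\sigma:p'D'\to v_1^*Dv_1$.

For a partition $Q$ of $p'$ into projections of $D'$, put

$$w_Q=\sum_{s\in Q}\sigma(s)s .$$

This is the average of $\sigma(u)u$ over the symmetries $u=\sum_{s\in Q}\pm s$. Hence $\|w_Q-p'\|\le1/5$. Moreover the set of all $w_Q^*$ is tame in $A'$, by 4.4.

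We claim that the net $(w_Q)$ is Cauchy. Given $\eta>0$, use 5.1 to find a partition $P$ of $p'$ such that, for every $Q$, the element $\sum_{r\in P}rw_Q^*r$ is within $\eta$ of some $d_Q\in p'D'$. If $Q$ refines $P$, then $w_Qr=\sigma(r)w_Q$ for $r\in P\cup Q$. Therefore

$$w_Q^*w_P=\sum_{r\in P}rw_Q^*r,\qquad w_Q^*w_Q=\sum_{s\in Q}sw_Q^*s .$$

The contraction $y\mapsto\sum_{s\in Q}sys$ takes the first element to the second and fixes $d_Q$. So both are within $\eta$ of $d_Q$. Since $w_Q$ has an inverse of norm at most $5/4$ in $p'A'p'$, we get $\|w_P-w_Q\|\le5\eta/2$. This proves the claim.

The limit $w$ is invertible in $p'A'p'$ and satisfies $wf=\sigma(f)w$ for $f\in p'D'$. Its unitary part $u$ satisfies $ufu^*=\sigma(f)$, and $v=v_1u$ is as required. □

## 6. Existence of eigenvectors

To apply 5.4 we must produce eigenvectors. The idea is that the elements of $C_n$ almost commute with every function of a point sufficiently far along the forward orbit. A rank one projection can do this only in the presence of an atom.

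**6.1. Proposition.** *Let $A$ act irreducibly on $H$. Suppose that the projection onto a unit vector $\xi$ lies in the strong closure of the image of a tame set $F$. Then $D$ has an eigenvector in $H$.*

*Proof.* Let $K$ be the orthogonal complement of $DSH$, and suppose first that $K\ne0$. The space $K$ is invariant under $D$, and every monomial $fS^iS^{*j}g$ with $i+j\ge1$ has compression zero to $K$. The compressions of $A$ to $K$ thus commute with each other, and by irreducibility they are weakly dense in $B(K)$. So $K$ is one-dimensional and is spanned by an eigenvector.

Now suppose that $K=0$. Then $DS^kH$ spans a dense subspace for every $k$. Let $\nu$ be the spectral measure of $\xi$ on $\Omega$, and choose $n$ so that all elements of $F$ are within $1/10$ of $C_n$.

Take an $N$-marker $M$ with $N=100n^2(2n+1)$. Group the disjoint sets $T^{-s}M$, $0\le s<N$, into blocks of $2n+1$ consecutive ones. Some block has $\nu$-measure at most $1/(100n^2)$. Preimages of $N$-markers are $N$-markers, so we may assume that

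$$Z=\bigcup_{s=0}^{2n}T^{-s}M\quad\text{satisfies}\quad\|Z\xi\|\le\frac1{10n}.$$

Let $\tau(\omega)$ be the first point of $\omega,T\omega,T^2\omega,\dots$ which lies in $M$. The map $\tau:\Omega\to\Omega$ is continuous, and the maps $\tau\circ T^m$ with $0\le m\le2n$ all agree outside $Z$.

Given a unitary $h\in D$, put $u=h\circ\tau\circ T^n$. For a monomial $z=fS^iS^{*j}g$ of length at most $n$, (2.1) gives

$$uz=z\,(h\circ\tau\circ T^{n-i+j}).$$

Hence $(uz-zu)(1-Z)=0$, and by linearity this holds for all $z\in C_n$. It follows that $\|(uz-zu)\xi\|\le1/5$ for $z\in C_n$, and so $\|(uz-zu)\xi\|\le2/5$ for $z\in F$. Passing to the strong limit, we get

$$\|u\xi-\langle u\xi,\xi\rangle\xi\|\le2/5 .$$

Thus $|\int h\circ\tau\circ T^n\,d\nu|\ge3/5$ for every unitary $h\in D$.

The image of $\nu$ under $\tau\circ T^n$ must therefore have an atom $\eta$. Otherwise some clopen set would have measure close to $1/2$, and the corresponding $\pm1$-valued $h$ would violate the inequality. At each point, $\tau\circ T^n$ agrees with one of finitely many powers of $T$. So $\nu(T^{-k}(\eta))>0$ for some $k$, and there is a nonzero $\zeta\in H$ with $\alpha^k(f)\zeta=f(\eta)\zeta$ for all $f\in D$.

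Since $DS^kH$ is total, $S^{*k}g\zeta\ne0$ for some $g\in D$. Finally,

$$fS^{*k}g\zeta=S^{*k}g\,\alpha^k(f)\zeta=f(\eta)S^{*k}g\zeta,\qquad f\in D.\qquad\square$$

Call two points of $\Omega$ *equivalent* if some irreducible representation of $A$ has eigenvectors at both.

**6.2. Theorem.** *Under 4.3 there are local intertwiners $v_1,\dots,v_k$ with $\sum_lv_l^*v_l=e'$. Every point of $\Omega$ is equivalent to a point of $\bigcup_lv_lv_l^*$.*

*Proof.* Let $\omega'\in\Omega'$. Extend it to a pure state of $B$, with GNS space $H$ and cyclic vector $\xi'$. The corners $A$ and $A'$ act irreducibly on $eH$ and $e'H$, and $eH\ne0$ by fullness. Choose $b\in eBe'$ such that $\xi=b\xi'$ is a unit vector.

As $p'$ decreases through the clopen neighborhoods of $\omega'$, the elements $bp'b^*$ converge strongly to the projection onto $\xi$, by 5.2(ii). They form a tame set by 4.4. So $D$ has an eigenvector in $eH$ by 6.1, and 5.4 gives a local intertwiner whose initial projection contains $\omega'$. Finitely many of these projections cover $\Omega'$, and cutting down by projections of $D'$ makes them disjoint.

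Now let $\omega\in\Omega$. By the symmetric argument, some irreducible representation of $B$ has an eigenvector for $D$ at $\omega$ and an eigenvector $\xi'$ for $D'$. For a suitable $l$, the vector $v_l\xi'$ is an eigenvector for $D$ at a point of $v_lv_l^*$. □

## 7. Uniqueness of the coefficient algebra

The ranges of the $v_l$ may overlap and need not cover $\Omega$. We now rearrange them. Let $\Gamma$ be the graph with vertex set $\Omega$ which has an edge joining $\omega$ to $T\omega$ for each $\omega\in\Delta$.

**7.1. Lemma.** *Equivalent points lie in the same component of $\Gamma$.*

*Proof.* Let $\xi$ and $\zeta$ be eigenvectors at $\omega$ and $\eta$ in an irreducible representation. Some monomial has a nonzero matrix coefficient between them, so $\langle S^{*j}\xi,S^{*i}\zeta\rangle\ne0$ for some $i,j$.

By (2.1), $S^*$ sends an eigenvector at any point $\omega_1$ either to an eigenvector at $T\omega_1$ or to zero. It sends it to zero if $\omega_1\notin\Delta$, since then $\inf_{p\ni\omega_1}\|S^*p\|=0$. So the points $\omega,\dots,T^{j-1}\omega$ and $\eta,\dots,T^{i-1}\eta$ all lie in $\Delta$, and $T^j\omega=T^i\eta$. □

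If $\tau$ is a local homeomorphism and $g$ is a continuous, compactly supported, integer-valued function on its domain, write $\tau_*g(\omega)=\sum_{\tau\eta=\omega}g(\eta)$. This function is again continuous. We identify $K_0(D)$ with $C(\Omega,\mathbb Z)$.

**7.2. Lemma.** *The kernel of $K_0(D)\to K_0(A)$ is $\{g-T_*g:g\in C_c(\Delta,\mathbb Z)\}$.*

*Proof.* By 3.5 and [9: 3.10], $A$ is the Cuntz–Pimsner algebra of the correspondence $\mathcal M=\overline{DS}$, on which $D$ acts faithfully from the left. Let $J\subseteq D$ be the ideal of elements acting as compact operators. By [15: 8.6] there is an exact sequence

$$K_0(J)\xrightarrow{\ \iota_*-[\mathcal M]\ }K_0(D)\longrightarrow K_0(A),$$

where $\iota$ is the inclusion and $[\mathcal M]$ sends the class of a projection $p\in J$ to the class of the module $p\mathcal M$.

A heavy set $p$ for $j=1$ acts as the rank one operator $ww^*$, and $p\mathcal M=wD\cong w^*wD$. Hence $C_0(\Delta)\subseteq J$ and $[\mathcal M][p]=T_*p$. If $\omega\notin\Delta$, then $\inf_{p\ni\omega}\|pk\|=0$ for every compact operator $k$ on $\mathcal M$, so all elements of $J$ vanish at $\omega$. Thus $J=C_0(\Delta)$ and $[\mathcal M]=T_*$. □

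For $h_1,h_2\in C(\Omega,\mathbb N)$, write $h_1\approx h_2$ if there are finitely many normalizers $w_l$ with $h_1=\sum w_l^*w_l$ and $h_2=\sum w_lw_l^*$. Any two decompositions of a function into characteristic functions of clopen sets have a common refinement. So $\approx$ is an equivalence relation, and it respects sums. By 3.2, $g\approx T_*g$ for $g\in C_c(\Delta,\mathbb N)$.

**7.3. Lemma.** *Suppose that $h_1,h_2\in C(\Omega,\mathbb N)$ have the same class in $K_0(A)$, and that the support of each meets every component of $\Gamma$. Then $h_1\approx h_2$.*

*Proof.* Write $h_1-h_2=g-T_*g$ as in 7.2. We may assume that $g\ne0$. For a compact open $\Delta_0\subseteq\Delta$, let $\Gamma_0$ be the subgraph formed by the edges $\{\omega,T\omega\}$ with $\omega\in\Delta_0$. The set of points within $\Gamma_0$-distance $r$ of the support of $h_i$ is open. By compactness we can choose $\Delta_0\supseteq\operatorname{supp}g$ and $r$ so that this set is all of $\Omega$, for $i=1,2$.

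Let $M$ be an $N$-marker with $N=(2r+1)\|g\|_\infty$. Put $M_0=M\cup(\Omega\setminus\Delta_0)$, and let $\tau(\omega)$ be the first point of $\omega,T\omega,\dots$ which lies in $M_0$. This point is reached in fewer than $2N$ steps, all along edges of $\Gamma_0$. So $\tau$ is a local homeomorphism, and $h\approx\tau_*h$ for every $h\in C(\Omega,\mathbb N)$.

Put $k_i=\tau_*h_i$ and $g_0=g\,1_{M_0}$. Since $\tau\circ T=\tau$ outside $M_0$,

$$k_1-k_2=g_0-\tau_*T_*g_0 .$$

We claim that $k_1\ge g_0^+$ and $k_2\ge g_0^-$. Let $g_0(m)\ne0$, so that $m\in M\cap\Delta_0$. If $\tau_*T_*g_0$ vanishes at $m$, then $g_0(m)=k_1(m)-k_2(m)$ and the claim holds at $m$.

Otherwise $m=\tau(Tm_1)$ for some $m_1\in M\cap\Delta_0$. The orbit of $m_1$ then reaches $m$ along a path in $\Gamma_0$ of length at least $N$. Say that $\omega$ has *height* $s$, where $0\le s<N$, if $T^s\omega=m$ and $\omega,\dots,T^{s-1}\omega\in\Delta_0$. By the marker property the height is well defined, and every such $\omega$ has $\tau(\omega)=m$. The path from $m_1$ contains points of every height. If $\omega$ has height $s$ with $0<s<N-1$, its neighbors in $\Gamma_0$ have heights $s\pm1$.

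Take $\Gamma_0$-balls of radius $r$ around points of heights $r+(2r+1)t$, for $0\le t<\|g\|_\infty$. These balls are disjoint, they lie in $\tau^{-1}(m)$, and each meets both supports. So $k_1(m)$ and $k_2(m)$ are at least $\|g\|_\infty$, which proves the claim.

We conclude that

$$h_1\approx k_1\approx(k_1-g_0^+)+\tau_*T_*g_0^+=(k_2-g_0^-)+\tau_*T_*g_0^-\approx k_2\approx h_2 .\qquad\square$$

**7.4. Theorem.** *Let $T$ and $T'$ be aperiodic and let $\Phi:AV(T')\to AV(T)$ be an isomorphism. Then there is a unitary $v\in AV(T)$ with $v\,\Phi(D')\,v^*=D$.*

*Proof.* Identify $A'$ with $A$ through $\Phi$, take $v_1,\dots,v_k$ from 6.2, and put $h=\sum_lv_lv_l^*$. This function has the class of $\sum_lv_l^*v_l=1$ in $K_0(A)$. Its support meets every component of $\Gamma$, by 6.2 and 7.1. So $h\approx1$ by 7.3.

After subdividing the $v_l$, we find normalizers $w_l$ with $w_l^*w_l=v_lv_l^*$ and $\sum_lw_lw_l^*=1$. Then $v=\sum_lw_lv_l$ is unitary and $vD'v^*=D$. □

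## 8. The isomorphism problem

A *nonsingular isomorphism* is a measurable bijection, modulo null sets, which preserves the measure class. We use such a map to identify $X'$ with $X$, so that $\mu'$ becomes equivalent to $\mu$. Multiplication by $(d\mu'/d\mu)^{1/2}$ then identifies $L^2(\mu')$ with $L^2(\mu)$. In this way $AV(T)$ and $AV(T')$ act on the same Hilbert space, and $D'=D$.

**8.1. Theorem.** *Let $T$ and $T'$ be aperiodic and let $\Phi:AV(T')\to AV(T)$ be an isomorphism. There is a nonsingular isomorphism of $X$ and $X'$ under which $AV(T')=AV(T)$. Moreover there are unitaries $v\in AV(T)$ and $h\in D$ with*

$$v\Phi(f)v^*=f\quad(f\in D),\qquad v\Phi(S')v^*=hS' .$$

*Proof.* Take $v$ from 7.4. Every isomorphism $D'\to D$ is induced by a nonsingular isomorphism of the spaces, so we may assume that $v\Phi(\cdot)v^*$ is the identity on $D$.

The operator $V=v\Phi(S')v^*$ satisfies (2.1) for $\alpha'$ and $\mathcal L'$. Work in $L^2(\mu')$ and let $h=V1$. Then $Vf=h\,\alpha'(f)$ for $f\in D$, and

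$$\int f|h|^2\,d\mu'=\langle V^*fV1,1\rangle=\int\mathcal L'(f)\,d\mu'=\int f\,d\mu' .$$

So $|h|=1$ and $V=hS'$. Since $D$ and $V$ generate $AV(T)$, the two algebras coincide. □

It remains to express the equality of the two algebras in dynamical terms.

**8.2. Definition.** Suppose that $X'=X$ and that $\mu'$ is equivalent to $\mu$. Put

$$\lambda_n^x=n\sum_{i=0}^n\ \sum_{\substack{0\le j\le n\\ \rho_j(x)\ge1/n}}\mu_i^{T^jx}.$$

We say that $T'$ is *subordinate* to $T$ if for every $\varepsilon>0$ there is $n$ such that, for almost every $x$,

$$(\mu')_1^x(Z)\le\lambda_n^x(Z)+\varepsilon\qquad\text{for all Borel sets }Z.$$

Two transformations are *uniformly trajectory-equivalent* if, under some nonsingular isomorphism, each is subordinate to the other.

The measure $\lambda_n^x$ lives on the points reached from $x$ by going forward through atoms and then backward along $T$. In particular, subordination implies that for almost every $y$ there are $i,j$ with $T^iy=T^jT'y$.

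**8.3. Proposition.** *In the setting of 8.2, $S'\in AV(T)$ if and only if $T'$ is subordinate to $T$.*

*Proof.* Suppose that $S'\in AV(T)$. Choose $z\in C_n$ with $\|S'-z\|\le\varepsilon$, and put $\delta=\varepsilon^2/(2n^2)$. Let $p$ belong to a common refinement of the partitions given by 3.2 for $j=1,\dots,n$.

Delete from $z$ the monomials $aS^iS^{*j}b$ for which $j\ge1$ and $p$ lies in a light set for $j$. Call the result $z_0=\sum t_kz_k$. The deleted part, multiplied on the right by $p$, has norm at most $n(2\delta)^{1/2}=\varepsilon$. So $\|(S'-z_0)p\|\le2\varepsilon$, and for $0\le f\le1$ in $D$,

$$p\,\mathcal L'(f)=(S'p)^*f(S'p)\le2n\sum_k|t_k|\,(z_kp)^*f(z_kp)+8\varepsilon^2 .$$

For a remaining monomial $z_k=aS^iS^{*j}b$ we have $\rho_j\ge\min(\delta,1)$ on $p$, and 3.2 gives

$$(z_kp)^*f(z_kp)=|b|^2\rho_j\,p\,\alpha^j\mathcal L^i(|a|^2f)\le p\,\alpha^j\mathcal L^i(f).$$

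Hence $\mathcal L'(f)(x)\le\int f\,d\lambda_N^x+8\varepsilon^2$ almost everywhere, where $N\ge\max(2n^2,1/\delta)$. Letting $f$ run through a countable algebra of sets which generates the Borel sets, we obtain subordination.

Conversely, let $\varepsilon$ and $n$ be as in 8.2. On $X\times X$ consider the measures

$$d\kappa'=d\mu(x)\,d(\mu')_1^x(y),\qquad d\kappa_{ij}=1_{\{\rho_j\ge1/n\}}(x)\,d\mu(x)\,d\mu_i^{T^jx}(y),\qquad 0\le i,j\le n.$$

Let $g_{ij}$ be the density of the absolutely continuous part of $\kappa_{ij}$ with respect to $\kappa'$. Since $\kappa'$ is carried by $\{x=T'y\}$, we regard $g_{ij}$ as a function of $y$. Put

$$C=2n(n+1)^2,\qquad Y_{ij}=\{g_{ij}\ge1/C\},\qquad Y_0=X\setminus\bigcup_{i,j}Y_{ij}.$$

Remove from $\{(T'y,y):y\in Y_0\}$ a $\kappa'$-null set carrying the singular parts of all the $\kappa_{ij}$. Apply the inequality of 8.2 to the sections of what is left, and integrate over $x$ in an arbitrary Borel set. This gives $\mathcal L'(Y_0)\le\frac12\mathcal L'(Y_0)+\varepsilon$, so $\|Y_0S'\|^2\le2\varepsilon$. It now suffices to show that $(1-Y_0)S'\in AV(T)$.

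On the part of the graph where $y\in Y_{ij}$ we have $\kappa'\le C\kappa_{ij}$. Therefore $T^iy=T^jT'y$ and $\rho_j(T'y)\ge1/n$ for almost every $y\in Y_{ij}$, and

$$\mathcal L'(Y_{ij}f)\le C\,\alpha^j\mathcal L^i(f),\qquad f\ge0 .$$

So $X\setminus Y_0$ is a finite disjoint union of sets $Y\subseteq Y_{ij}\cap(T')^{-1}(p)$, where $p$ is heavy for $j$ and $\delta=1/n$. Let $w$ be the normalizer of 3.2, taking $p=w=1$ if $j=0$.

The operator $V=YS'w$ satisfies $Vf=\alpha^i(f)V$ for $f\in D$. Put $k=V1\in L^2(\mu)$. For $f\ge0$,

$$\int f|k|^2\,d\mu=\langle w^*\mathcal L'(Yf)w1,1\rangle\le C\langle\mathcal L^i(f)w^*w1,1\rangle\le C\int f\,d\mu .$$

Thus $k$ is bounded and $V=kS^i$. Finally, $YS'=YS'p=kS^iw^*\in AV(T)$. □

Combining 8.1 and 8.3 gives the classification.

**8.4. Theorem.** *Let $T$ and $T'$ be aperiodic measure preserving transformations of standard probability spaces. Then $AV(T)\cong AV(T')$ if and only if $T$ and $T'$ are uniformly trajectory-equivalent.*

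When both transformations have finite index, subordination only says that $T^iy=T^jT'y$ with $i$ and $j$ bounded. For ergodic automorphisms, mutual subordination then implies conjugacy up to inversion, by Belinskaya's theorem [7]. In the absence of atoms the condition is far more restrictive.

## 9. Continuous fibers

If $T$ has continuous fibers then $\Delta$ is empty, and $D$ is as far as possible from being a Cartan subalgebra.

**9.1. Lemma.** *If $T$ has continuous fibers, then equivalent points of $\Omega$ are equal, and every normalizer belongs to $D$.*

*Proof.* The first assertion follows from 7.1, since $\Gamma$ has no edges. A normalizer induces a partial homeomorphism of $\Omega$ which sends each point to an equivalent one. This map is therefore the identity on its domain. So the normalizer commutes with $D$, and 5.2(iii) applies. □

**9.2. Theorem.** *Let $T$ be ergodic with continuous fibers, and let $T'$ be aperiodic.*

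(i) *$AV(T)\cong AV(T')$ if and only if $T$ and $T'$ are conjugate by a measure preserving isomorphism.*

(ii) *If $T'$ also has continuous fibers, these conditions hold as soon as $AV(T)$ and $AV(T')$ are Morita equivalent.*

*Proof.* (i) Conjugate transformations clearly have isomorphic algebras. Conversely, by 8.4 we may assume that $X'=X$ and that each transformation is subordinate to the other.

For $i\ge1$ the measures $\mu_i^x$ have no atoms, so $\lambda_n^x=n\sum_{i\le n}\mu_i^x$. Hence $(\mu')_1^x$ is absolutely continuous with respect to $\sum_{i\ge0}2^{-i}\mu_i^x$ for almost every $x$. Its only possible atom is at $x$, and aperiodicity of $T'$ excludes this almost everywhere. Thus $T'$ has continuous fibers, and

$$T'y=T^{m(y)}y\quad\text{with }m(y)\ge1$$

for almost every $y$. By symmetry, $Ty=(T')^{m'(y)}y$ with $m'(y)\ge1$. Substituting the first relation in the second gives

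$$Ty=T^{M(y)}y,\qquad M(y)=\sum_{k=0}^{m'(y)-1}m\big((T')^ky\big)\ge m(y).$$

Aperiodicity forces $M=1$, so $m=1$ and $T'=T$. Now $\mu'$ is an invariant probability measure equivalent to the ergodic measure $\mu$, and so $\mu'=\mu$.

(ii) Apply 6.2 to the linking algebra. By 9.1 the projections $v_lv_l^*$ cover $\Omega$. Suppose that $\omega$ lies in both $v_lv_l^*$ and $v_mv_m^*$, with $l\ne m$. Let $\xi$ be an eigenvector at $\omega$ in an irreducible representation of $B$. Then $v_l^*\xi$ and $v_m^*\xi$ are eigenvectors for $D'$ at distinct points, which contradicts 9.1 for $T'$.

Hence $v=\sum_lv_l$ satisfies $v^*v=e'$ and $vv^*=e$. Conjugation by $v$ is an isomorphism of $A'$ onto $A$. □

Let $C(T)$ be the group of measure preserving automorphisms which commute with $T$. Let $H^1(T)$ be the unitary group of $D$ modulo the coboundaries $u\,\alpha(u)^*$.

**9.3. Corollary.** *If $T$ is ergodic with continuous fibers, then*

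$$\operatorname{Out}(AV(T))\cong H^1(T)\rtimes C(T).$$

*Proof.* Let $h\in D$ be unitary and let $\theta\in C(T)$. By 3.5 and the universal definition of the crossed product, $f\mapsto f\circ\theta^{-1}$ and $S\mapsto hS$ define an automorphism. By 8.1 and the proof of 9.2(i), every automorphism has this form up to an inner one.

If such an automorphism is conjugation by a unitary $u$, then $u$ is a normalizer, so $u\in D$ by 9.1. In that case $\theta$ is the identity and $h=u\,\alpha(u)^*$. Conversely, every coboundary arises in this way. □

Theorem 9.2 also yields a complete invariant for reversible systems, with no ambiguity between a transformation and its inverse. Let $\sigma$ be the one-sided shift on $[0,1]^{\mathbb N}$ with product Lebesgue measure.

**9.4. Corollary.** *Two ergodic automorphisms $R_1$ and $R_2$ of standard probability spaces are conjugate if and only if $AV(R_1\times\sigma)$ and $AV(R_2\times\sigma)$ are Morita equivalent.*

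*Proof.* The transformation $R_i\times\sigma$ is ergodic and has continuous fibers. By Kolmogorov's zero–one law, its factor on the tail $\sigma$-algebra is $R_i$. So $R_1\times\sigma$ and $R_2\times\sigma$ are conjugate exactly when $R_1$ and $R_2$ are. Now apply 9.2. □

By [11], conjugacy of ergodic automorphisms is not a Borel relation, which gives an idea of how much these C\*-algebras retain. We have not classified the algebras up to Morita equivalence when atoms are present, although Theorem 6.2 applies there. Nor have we treated semigroups with several generators, where the algebras of [18] are natural test cases.
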